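\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Rlim}{\mathrm{R}^1\!\varprojlim}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\setenumerate{label=\emph{\alph*)},ref=\alph*)}

\title[Direct images and turning points]{Direct images and turning points of $\mathscr{D}$-modules in positive characteristic}
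\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a flat connection on an open subset of a smooth complex surface, the direct image to the whole surface has finite length (Bernstein, Kashiwara), and the turning points can be removed by blowing up (Sabbah's conjecture, proved by Kedlaya and Mochizuki).

We show that both statements fail for stratified bundles over every algebraically closed field of positive characteristic. We construct a stratified bundle of rank $2$ on the complement of a line in $\A^2$ whose direct image is not finitely generated. On every smooth affine surface we construct a stratified bundle of rank $2$ with infinitely many turning points on every alteration of a compactification. The examples are sharp: for an arbitrary stratified bundle on a surface, both phenomena are confined to a countable set of points.
\end{abstract}
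\maketitle

Let $X$ be a smooth projective complex surface, $j:U\hookrightarrow X$ the complement of a divisor $D$, and $E$ a vector bundle with flat connection on $U$. Two theorems govern the behavior of $E$ along $D$. By work of Bernstein \cite{Bernstein} and Kashiwara \cite{Kashiwara}, the $\D_X$-module $j_*E$ is holonomic, hence finitely generated and of finite length. By a conjecture of Sabbah \cite{Sabbah}, proved by Mochizuki \cite{Mochizuki} and Kedlaya \cite{KedlayaGood}, $E$ acquires a good formal structure after finitely many blow-ups. In particular, formally at each boundary point and after a finite covering, it becomes a successive extension of connections of rank $1$. Kedlaya's semistable reduction theorem \cite{KedlayaSS} is a $p$-adic counterpart, with alterations in place of blow-ups. In this article we decide whether the two theorems hold for $\D$-modules in positive characteristic.

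From now on $k$ is an algebraically closed field of characteristic $p>0$, and surfaces over $k$ are connected. For a smooth $k$-variety $U$, let $\D_U$ be the full sheaf of differential operators. A \emph{stratified bundle} is an $\OO_U$-coherent $\D_U$-module \cite{Gieseker}. We call a $\D_U$-module \emph{finitely generated} if it is generated by an $\OO_U$-coherent subsheaf.

The known results point towards positive answers. Matzat and van der Put \cite{MvdP} prove that every stratified bundle on $k\ls{t}$ is a successive extension of objects of rank $1$, which settles both questions for curves. In any dimension, Lyubeznik \cite{LyubeznikF} proves finiteness of length for $F$-finite $F$-modules, a class stable under localization. B\o gvad \cite{Bogvad} and Lyubeznik \cite{LyubeznikH} obtain similar results under growth conditions. A general stratified bundle comes with neither a Frobenius structure nor a growth bound. To our knowledge both questions were open for such bundles on surfaces, although we have not found them recorded as formal conjectures.

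For a closed point $z$ of a smooth surface $X$, write $\delta_z:=\mathcal{H}^2_z(\OO_X)$ for the simple $\D_X$-module supported at $z$. Our first result answers the question on direct images.

\begin{theorem}\label{thm:direct}
Let $X=\Spec k[x,t]$, let $j:U\hookrightarrow X$ be the complement of the line $t=0$, and let $c_0,c_1,\ldots\in k$ be pairwise distinct. There is a stratified bundle $E$ of rank $2$ on $U$ with a surjection of $\D_X$-modules
\[
j_*E\twoheadrightarrow\bigoplus_{i\geq0}\delta_{(c_i,0)}.
\]
In particular, $j_*E$ is not finitely generated and has infinite length.
\end{theorem}

Thus no notion of holonomic $\D$-module in characteristic $p$ can include all stratified bundles, be stable under direct images along open immersions, and imply finite generation. Taking products with affine spaces gives examples in every dimension $\geq2$.

For the second question we use a very weak notion of good formal structure, which makes a counterexample stronger.

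\begin{definition}\label{defn:turning}
Let $E$ be a stratified bundle on a dense open subset $U$ of a smooth surface $X$. Let $z\in X\setminus U$ be a closed point and $K_z:=\Frac\widehat{\OO}_{X,z}$. We call $z$ a \emph{turning point} of $E$ if there is no finite field extension of $K_z$ over which $E$ is a successive extension of objects of rank $1$.
\end{definition}

Wild and inseparable extensions are allowed here. A \emph{good compactification} of $U$ is a smooth projective surface containing $U$ as the complement of a strict normal crossings divisor. An \emph{alteration} of it is a surjective morphism from a smooth projective surface.

\begin{theorem}\label{thm:turning}
Let $U$ be a smooth affine surface with a good compactification $X$, and let $D=X\setminus U$.
\begin{enumerate}
\item There is a stratified bundle $E$ of rank $2$ on $U$ such that, for every alteration $\pi:Y\to X$, the bundle $\pi^*E$ has infinitely many turning points.
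\item If $k$ is countable, then $E$ can be chosen such that, for every alteration $\pi:Y\to X$, every closed point of $\pi^{-1}(D)$ is a turning point of $\pi^*E$.
\end{enumerate}
\end{theorem}

So the analogues of Sabbah's conjecture and of semistable reduction fail on every affine surface. The last theorem shows that nothing worse can happen. In particular, countability is necessary in Theorem \ref{thm:turning}, b).

\begin{theorem}\label{thm:sharp}
Let $X$ be a smooth surface, $j:U\hookrightarrow X$ the complement of a divisor $D$, and $E$ a stratified bundle on $U$.
\begin{enumerate}
\item There is a finitely generated submodule $N\subseteq j_*E$ such that $j_*E/N$ is a direct sum of at most countably many modules $\delta_z$.
\item The set of turning points of $E$ is at most countable.
\item If $X=\A^2$ and $D$ is a line, then every at most countable subset of $D(k)$ is the set of turning points of some stratified bundle of rank $2$ on $U$.
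\end{enumerate}
\end{theorem}

We work with the description of stratified bundles by sequences of matrices. It goes back to Katz (see \cite{Gieseker}) and to \cite{MvdP}, and Kindler \cite{Kindler} formulates it in terms of the nonabelian derived limit $\Rlim$. Our sequences are those of continued fractions. Along a boundary divisor the continued fraction converges and defines a subobject, and both counterexamples come from the poles which this subobject acquires at points of the divisor. The idea of leaving long gaps in the sequence is taken from \cite{MvdP}. The estimate in Section \ref{sec:turning} is a variant of Liouville's inequality (see \cite{Mahler} for positive characteristic) for a valuation of rank two.

Section \ref{sec:fractions} sets up the construction. Theorems \ref{thm:direct}, \ref{thm:turning} and \ref{thm:sharp} are proved in Sections \ref{sec:direct}, \ref{sec:turning} and \ref{sec:sharp}, respectively.

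\section{Stratified bundles and continued fractions}\label{sec:fractions}

Let $R$ be an integral $k$-algebra and $R^{p^n}$ its subring of $p^n$-th powers. The pointed set $\Rlim_n\GL_r(R^{p^n})$ consists of the sequences $g=(g_n)_{n\geq0}$ with $g_n\in\GL_r(R^{p^n})$, modulo the relation
\[
(g_n)_n\sim(\psi_n^{-1}g_n\psi_{n+1})_n,\qquad \psi_n\in\GL_r(R^{p^n}).
\]
Given $g$, we always write $h_0:=1$ and $h_n:=g_0g_1\cdots g_{n-1}$.

If $R$ is smooth over $k$, then its ring of differential operators is $\bigcup_n\End_{R^{p^n}}(R)$. We let $\theta\in\End_{R^{p^n}}(R)$ act on column vectors $m\in R^r$ by
\begin{equation}\label{eq:action}
\theta\cdot m:=h_n\,\theta(h_n^{-1}m),
\end{equation}
where on the right $\theta$ is applied to each coordinate. Since $\theta$ commutes with $g_l$ for $l\geq n$, this does not depend on $n$, and it defines a stratified bundle on $\Spec R$.

Conversely, a stratified bundle descends compatibly along all powers of Frobenius \cite[Thm.~1.3]{Gieseker}. Choosing bases of the descents over the function field $F$ gives a class in $\Rlim_n\GL_r(F^{p^n})$, compare \cite[Prop.~2.2]{Kindler}. Pull-back to a field $L\supseteq F$ is given by the same sequence of matrices.

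A \emph{subobject over $L$} is a subspace $W\subseteq L^r$ such that $h_n^{-1}W$ has a basis in $(L^{p^n})^r$ for every $n$. By Morita theory, if $[L:L^p]<\infty$, this is equivalent to stability under the operators \eqref{eq:action} for all $\theta\in\bigcup_n\End_{L^{p^n}}(L)$. We say that the bundle is \emph{triangular over $L$} if it has a full flag of subobjects. This is the condition in Definition \ref{defn:turning}, and it is preserved when $L$ is enlarged.

\begin{lemma}\label{lemma:functorial}
Let $\pi:Y\to X$ be a dominant morphism of smooth surfaces, $E$ a stratified bundle on a dense open subset $U\subseteq X$, and $y\in Y$ a closed point with image $z\notin U$.
\begin{enumerate}
\item If $\pi$ is the blow-up of a point and $y$ is a turning point of $\pi^*E$, then $z$ is a turning point of $E$.
\item If $y$ is isolated in its fiber, then $y$ is a turning point of $\pi^*E$ if and only if $z$ is a turning point of $E$.
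\end{enumerate}
\end{lemma}

\begin{proof}
In a), the usual charts show that $\widehat{\OO}_{X,z}\to\widehat{\OO}_{Y,y}$ is injective. If $E$ is triangular over a finite extension $L$ of $K_z$, then it is triangular over a compositum $LK_y$. In b), the same ring homomorphism is finite, and it is injective for reasons of dimension. Hence $K_y$ is a finite extension of $K_z$, and the claim follows.
\end{proof}

\begin{definition}\label{defn:bundle}
Let $f_0,f_1,\ldots\in R$, and let $0\leq n_0<n_1<\cdots$ be integers. Put
\[
q_j:=p^{n_j},\qquad a_j:=f_j^{q_j},\qquad
A(a):=\begin{pmatrix}a&1\\1&0\end{pmatrix}.
\]
We denote by $E(f_\bullet,n_\bullet)$ the object of rank $2$ given by $g_{n_j}=A(a_j)$ for $j\geq0$, and $g_n=1$ for all other $n$.
\end{definition}

\begin{lemma}\label{lemma:lines}
Let $L\supseteq R$ be a field. Then $E(f_\bullet,n_\bullet)$ is triangular over $L$ if and only if there are $\xi_j\in\PP^1(L^{q_j})$ with
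\begin{equation}\label{eq:fraction}
\xi_j=a_j+\frac{1}{\xi_{j+1}}\qquad\text{for all }j\geq0.
\end{equation}
\end{lemma}

\begin{proof}
For $n_{j-1}<n\leq n_j$ we have $h_n=A(a_0)\cdots A(a_{j-1})$, where $n_{-1}:=-1$. So a line $W\subseteq L^2$ is a subobject if and only if $\xi_j:=h_{n_j}^{-1}W$ lies in $\PP^1(L^{q_j})$ for every $j$. The matrix $A(a)$ acts on $\PP^1$ by $\xi\mapsto a+1/\xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:direct}}\label{sec:direct}

Let $R=k[x,t^{\pm1}]$. For $n\geq0$ define
\[
b_n:=t^{-1}\prod_{i<n}(x-c_i),\qquad
f_n:=\frac{b_{n+1}^p}{b_n}=t^{1-p}(x-c_n)^p\prod_{i<n}(x-c_i)^{p-1}\in R.
\]
Let $E$ be the stratified bundle on $U$ given by $g_n:=A(-f_n^{p^n})$. The module of global sections of $j_*E$ is $M=R^2$.

The ring $\D(X)$ is generated over $k[x,t]$ by the divided derivatives $\partial_x^{(m)}$ and $\partial_t^{(m)}$. These act termwise on $K:=k(x)\ls{t}$, and for $m<p^n$ they are linear over $K^{p^n}=k(x^{p^n})\ls{t^{p^n}}$.

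\begin{lemma}\label{lemma:solution}
There is a $\D(X)$-linear and $R$-linear map $\sigma:M\to K$ whose image contains, for every $n\geq0$, an element
\[
u_n\in b_n^{-p^n}\bigl(1+t\,k(x)\ps{t}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon_n:=b_nb_{n+2}^{-p^2}\in t^{p^2-1}k(x)$. The map
\[
(y_n)_n\longmapsto\bigl(y_{n+1}^p+\varepsilon_ny_{n+2}^{p^2}\bigr)_n
\]
sends the set of sequences in $1+t\,k(x)\ps{t}$ to itself. If two sequences are congruent modulo $t^m$, then their images are congruent modulo $t^{pm}$. Hence the map has a fixed point $(y_n)_n$. Dividing the fixed point equation by $b_n$ gives
\[
\frac{y_n}{b_n}=f_n\Bigl(\frac{y_{n+1}}{b_{n+1}}\Bigr)^{p}
+\Bigl(\frac{y_{n+2}}{b_{n+2}}\Bigr)^{p^2}.
\]
The elements $u_n:=(y_n/b_n)^{p^n}\in K^{p^n}$ therefore satisfy
\[
u_n=f_n^{p^n}u_{n+1}+u_{n+2}.
\]
For the row vectors $\sigma_n:=(u_{n+1},u_n)$ this says $\sigma_ng_n=\sigma_{n+1}$. Thus $\sigma_0h_n=\sigma_n$ has entries in $K^{p^n}$.

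Define $\sigma(m):=\sigma_0m$. Its image contains $u_n$, which is the value on the second column of $h_n$. Given $\theta\in\D(X)$, choose $n$ such that $\theta$ is $K^{p^n}$-linear. Then \eqref{eq:action} gives
\[
\sigma(\theta\cdot m)=\sigma_n\,\theta(h_n^{-1}m)
=\theta(\sigma_nh_n^{-1}m)=\theta(\sigma(m)).\qedhere
\]
\end{proof}

Both $k(x)\ps{t}$ and $k[x]\ls{t}$ are $\D(X)$-submodules of $K$. By partial fractions, the quotient of $K$ by their sum has the $k$-basis $(x-c)^{-a}t^{-b}$, with $c\in k$ and $a,b\geq1$. In other words,
\[
Q:=K\big/\bigl(k(x)\ps{t}+k[x]\ls{t}\bigr)=\bigoplus_{c\in k}\delta_{(c,0)}.
\]
The summands are simple and pairwise non-isomorphic. So the image of $M\xrightarrow{\sigma}K\to Q$ is the direct sum of those summands to which it has a nonzero projection.

This image contains the class of $t^{-p^n-1}u_n$, which equals the class of
\[
t^{-1}\prod_{i<n}(x-c_i)^{-p^n}.
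\]
It has a nonzero component in $\delta_{(c_i,0)}$ for every $i<n$. As $n$ is arbitrary, $M$ surjects onto $\bigoplus_{i\geq0}\delta_{(c_i,0)}$. An infinite direct sum of nonzero modules is not finitely generated and has infinite length, so the same holds for $M$. \qed

\section{Proof of Theorem \ref{thm:turning}}\label{sec:turning}

We begin with a local criterion. Let $R=k\ps{s,t}[1/t]$ and $K=\Frac R$. A nonzero $f\in R$ can be written uniquely as $t^{v(f)}f'$, with $f'\in k\ps{s,t}$ not divisible by $t$. Put $w(f):=\ord_sf'(s,0)$. Then $\nu:=(v,w)$ extends to a valuation of $K$ with values in $\Z^2$, ordered lexicographically, and
\begin{equation}\label{eq:positive}
w(f)\geq0\qquad\text{for all }f\in R\setminus\{0\}.
\end{equation}

\begin{proposition}\label{prop:liouville}
In the notation of Definition \ref{defn:bundle}, let the $f_j\in R$ be nonzero, and assume that
\begin{enumerate}[label=\emph{(\roman*)},ref=(\roman*)]
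\item\label{it:pole} $v(f_j)<0$ for all large $j$;
\item\label{it:zero} $w(f_j)>0$ for infinitely many $j$;
\item\label{it:gap} $q_{j+1}^{-1}\sum_{l\leq j}\bigl(|v(a_l)|+w(a_l)\bigr)\to0$ as $j\to\infty$.
\end{enumerate}
Then $E(f_\bullet,n_\bullet)$ is not triangular over any finite extension of $K$.
\end{proposition}

\begin{proof}
Suppose that it is triangular over a finite extension $L$, and let $\xi_j\in\PP^1(L^{q_j})$ be as in Lemma \ref{lemma:lines}. Extend $\nu=(v,w)$ to a valuation of $L$. It takes values in $e^{-1}\Z^2\subseteq\Q^2$ for some $e\geq1$, and its first component $v$ is again a valuation. We set $v(0)=\infty$ and $v(\infty)=-\infty$.

We first compute $\nu(\xi_j)$. For large $j$, conditions \ref{it:pole} and \ref{it:gap} give $-q_{j+1}/e<v(a_j)<0$, whereas
\[
v(1/\xi_{j+1})\in e^{-1}q_{j+1}\Z\cup\{\pm\infty\}.
\]
The two summands in \eqref{eq:fraction} thus have different values, so $v(\xi_j)\leq v(a_j)<0$. Applying this to $j+1$ gives $v(1/\xi_{j+1})>0$. Hence
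\begin{equation}\label{eq:tails}
\xi_j\in L^\times,\qquad \nu(\xi_j)=\nu(a_j),\qquad v(a_j)<0
\end{equation}
for all large $j$. After discarding finitely many terms and renumbering, we may assume that \eqref{eq:tails} holds for all $j\geq0$.

Next we approximate $\xi_0$ by convergents. Define $P_j,Q_j\in R$ by $(P_{-1},Q_{-1})=(1,0)$, $(P_0,Q_0)=(a_0,1)$ and
\[
P_j=a_jP_{j-1}+P_{j-2},\qquad Q_j=a_jQ_{j-1}+Q_{j-2}.
\]
Since $v(a_j)<0$, induction gives $\nu(Q_j)=\sum_{l=1}^j\nu(a_l)$ for $j\geq0$. The errors $r_j:=P_j-\xi_0Q_j$ satisfy the same recursion, with $r_{-1}=1$ and $r_0=-1/\xi_1$. Using \eqref{eq:fraction}, another induction gives $r_j=-r_{j-1}/\xi_{j+1}$. Therefore
\begin{equation}\label{eq:error}
\nu(r_j)=-\nu(Q_j)-\nu(a_{j+1}).
\end{equation}
In particular, $v(P_j/Q_j-\xi_0)\to\infty$.

As $\xi_0$ is algebraic over $K$, there is a nonzero homogeneous polynomial $\Phi\in R[S,T]$, say of degree $d$, with $\Phi(\xi_0,1)=0$. Write $\Phi=(S-\xi_0T)^m\Psi$, where $m\geq1$, $\Psi\in L[S,T]$ and $\Psi(\xi_0,1)\neq0$. Then
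\[
\Phi(P_j,Q_j)=r_j^m\,Q_j^{d-m}\,\Psi(P_j/Q_j,1).
\]
For large $j$, the last factor has the same value under $\nu$ as $\Psi(\xi_0,1)$. So $\Phi(P_j,Q_j)$ is a nonzero element of $R$, and \eqref{eq:positive} and \eqref{eq:error} yield
\[
m\,w(a_{j+1})\leq(d-2m)\,w(Q_j)+w\bigl(\Psi(\xi_0,1)\bigr).
\]
By \ref{it:gap}, the right hand side is $o(q_{j+1})$. By \ref{it:zero}, the left hand side is at least $q_{j+1}$ for infinitely many $j$. This is a contradiction.
\end{proof}

A single global sequence can satisfy this criterion at countably many points. Let $U$, $X$ and $D$ be as in Theorem \ref{thm:turning}. By a \emph{model} we mean a surface obtained from $X$ by finitely many successive blow-ups of points lying over $D$. Every model is a good compactification of $U$, and any two models are dominated by a third.

\begin{proposition}\label{prop:prescribe}
For $i\geq0$, let $X_i$ be a model and $z_i\in X_i\setminus U$ a closed point. There is a stratified bundle of rank $2$ on $U$ for which every $z_i$ is a turning point.
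\end{proposition}

\begin{proof}
If $z_i$ lies on two boundary components, we blow it up and replace it by a general point of the exceptional curve, which is allowed by Lemma \ref{lemma:functorial}, a). So we may assume that $z_i$ lies on a single boundary component $\Gamma_i$. Choose formal coordinates $s,t$ at $z_i$ such that $\Gamma_i$ is given by $t=0$. Then $\OO(U)\subseteq k\ps{s,t}[1/t]$, and we obtain a valuation $(v_i,w_i)$ as above.

Fix a sequence of integers $i(j)$, with $0\leq i(j)\leq j$, which takes every value infinitely often. We claim that for each $j$ there is a nonzero $f_j\in\OO(U)$ with
\begin{equation}\label{eq:choice}
v_i(f_j)<0\ \text{ for all }i\leq j,\qquad w_{i(j)}(f_j)>0.
\end{equation}
Let $\widetilde X$ be a model dominating $X_0,\ldots,X_j$, and let $\tilde z\in\widetilde X$ lie over $z_{i(j)}$. By Goodman's theorem \cite{Goodman}, the complement of an affine open subset of a smooth projective surface is the support of an effective ample divisor. So there is an effective very ample divisor $H$ with support $\widetilde X\setminus U$. Choose $C\in|H|$ passing through $\tilde z$ and containing no boundary component, and let $f_j$ be a function with divisor $C-H$. It has a pole along every boundary component of $\widetilde X$, and the closure in $X_{i(j)}$ of its zero locus in $U$ contains $z_{i(j)}$. This proves \eqref{eq:choice}.

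Now put $n_0=0$, and choose $n_{j+1}>n_j$ recursively such that
\[
p^{n_{j+1}}\geq(j+1)\sum_{l\leq j}p^{n_l}\bigl(|v_i(f_l)|+w_i(f_l)\bigr)
\qquad\text{for all }i\leq j.
\]
Then $E(f_\bullet,n_\bullet)$ satisfies the three conditions of Proposition \ref{prop:liouville} at every $z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turning}]
For a), apply Proposition \ref{prop:prescribe} to a countably infinite set of points of $D$. An alteration $\pi:Y\to X$ is finite over the complement of a finite subset of $X$. By Lemma \ref{lemma:functorial}, b), all points of $Y$ over the remaining chosen points are turning points.

For b), note that over a countable field there are only countably many models, each with countably many closed points. By Proposition \ref{prop:prescribe}, there is a bundle $E$ for which every boundary point of every model is a turning point.

Let $\pi:Y\to X$ be an alteration and $y\in\pi^{-1}(D)$ a closed point. Let $Y'$ be the blow-up of $y$, with exceptional curve $\Gamma'$. Since $k(Y)$ is finite over $k(X)$, the restriction of $\ord_{\Gamma'}$ to $k(X)$ is a divisorial valuation, with center $\pi(y)\in D$. By Zariski's lemma \cite[Lemma~2.45]{KM}, the center of such a valuation becomes a divisor after it has been blown up finitely many times. So there is a model $X'$ on which the center is a boundary component $\Gamma$.

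The rational map $Y'\dashrightarrow X'$ is defined outside a finite set, contracts only finitely many curves, and maps $\Gamma'$ dominantly to $\Gamma$. A general point $y'\in\Gamma'$ is therefore isolated in its fiber and maps to a turning point. By Lemma \ref{lemma:functorial}, b), the point $y'$ is a turning point, and by Lemma \ref{lemma:functorial}, a), so is $y$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Write $\vartheta^{(m)}:=t^m\partial_t^{(m)}$. We use the following result of Matzat and van der Put (\cite[Sec.~4.2 and Prop.~6.3]{MvdP}, see also \cite[Prop.~2.4]{Kindler}): if $C$ is an algebraically closed field of characteristic $p$, then every nonzero finite dimensional iterative differential module over $C\ls{t}$ contains a vector $e\neq0$ such that, for some $\alpha\in\Z_p$,
\begin{equation}\label{eq:eigen}
\vartheta^{(m)}e=\binom{\alpha}{m}e\qquad\text{for all }m\geq0.
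\end{equation}

Let $X$, $D$ and $E$ be as in Theorem \ref{thm:sharp}, and let $\Gamma$ be a component of $D$, with function field $\kappa$. Choose an affine neighborhood $X_0$ of its generic point, with \'etale coordinates $x,t$, such that $\Gamma_0:=D\cap X_0$ is irreducible and given by $t=0$, and such that $E$ is free on $X_0\setminus\Gamma_0$. The coordinates identify the $t$-adic completion of $\OO(X_0)$ with $\OO(\Gamma_0)\ps{t}$. The commuting operators $\partial_x^{(m)}$ and $\vartheta^{(m)}$ act termwise on $K:=\kappa\ls{t}$, and by the Leibniz rule on $V:=E\otimes K$.

\begin{lemma}\label{lemma:generic}
The space $V$ has a filtration by $K$-subspaces stable under these operators, such that every graded piece has the form $K\otimes_\kappa W$. Here $W$ is a $\kappa$-subspace which is stable under the $\partial_x^{(m)}$, and whose elements satisfy \eqref{eq:eigen} for a fixed $\alpha\in\Z_p$.
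\end{lemma}

\begin{proof}
We may assume $V\neq0$. For the action of the $\vartheta^{(m)}$ alone, $V\otimes_K\bar\kappa\ls{t}$ contains a nonzero solution of \eqref{eq:eigen} for some $\alpha$. A $\kappa$-linear form on $\bar\kappa$, applied to coefficients, gives a map $V\otimes_K\bar\kappa\ls{t}\to V$ commuting with the $\vartheta^{(m)}$. For a suitable form the solution has nonzero image. So the $\kappa$-space $W\subseteq V$ of solutions of \eqref{eq:eigen} is nonzero. It is stable under the $\partial_x^{(m)}$, since these commute with the $\vartheta^{(m)}$.

The map $K\otimes_\kappa W\to V$ is injective. Otherwise, take a shortest relation $\sum_i\lambda_ie_i=0$ among $\kappa$-linearly independent $e_i\in W$, with $\lambda_i\in K$ and $\lambda_1=1$. The Leibniz rule and induction on $m$ give $\sum_i\vartheta^{(m)}(\lambda_i)e_i=0$. For $m\geq1$ this relation is shorter, hence trivial. So all $\lambda_i$ lie in $\kappa$, a contradiction. We conclude by applying the same argument to $V/(K\otimes_\kappa W)$.
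\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
a) If $e$ satisfies \eqref{eq:eigen} and $l\in\Z$, then
\[
\partial_t^{(m)}(t^le)=\binom{\alpha+l}{m}t^{l-m}e.
\]
Choose $l$ with $\alpha+l\notin\Z_{\geq0}$. Then $\alpha+l$ has infinitely many nonzero $p$-adic digits, so the binomial coefficient is nonzero for infinitely many $m$. By Lemma \ref{lemma:generic}, it follows that $V$ is finitely generated over the ring generated by $\kappa\ps{t}$ and the $\partial_t^{(m)}$.

Choose a coherent subsheaf $\Lambda\subseteq j_*E$ with $\Lambda|_U=E$, so large that for each component $\Gamma$ of $D$ the lattice $\kappa\ps{t}\cdot\Lambda$ contains such generators of $V$. Put $N:=\D_X\Lambda$. By the Leibniz rule, $\kappa\ps{t}\cdot N$ is stable under the $\partial_t^{(m)}$, so it equals $V$. By faithful flatness of completion, $j_*E/N$ vanishes at the generic point of $\Gamma$.

Thus every local section of $j_*E/N$ has finite support, and $j_*E/N$ is a direct sum of modules supported at closed points. By Kashiwara's equivalence, which holds in characteristic $p$ \cite{Haastert}, a quasi-coherent $\D_X$-module supported at $z$ is a direct sum of copies of $\delta_z$. There are at most countably many summands, since $j_*E$ is a countable union of coherent subsheaves.

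b) It suffices to treat the points of $\Gamma_0$. Choose a basis $\mathbf{e}$ of $V$ which lifts $\kappa$-bases of the spaces $W$ in Lemma \ref{lemma:generic}. Consider the matrix expressing $\mathbf{e}$ in a basis of $E$, its inverse, and the matrices of all $\partial_x^{(m)}$ and $\vartheta^{(m)}$ in the basis $\mathbf{e}$. Their entries are countably many Laurent series with coefficients in $\kappa$. Hence, for $z\in\Gamma_0$ outside a countable set, they all lie in $B:=\OO_{\Gamma_0,z}\ls{t}$.

Fix such a point $z$ and put $s:=x-x(z)$. The inclusions
\[
\OO(X_0\setminus\Gamma_0)\subseteq B\subseteq k\ps{s}\ls{t}\subseteq K_z
\]
commute with our operators, and these generate $\bigcup_n\End_{K_z^{p^n}}(K_z)$ over $K_z$. So $\mathbf{e}$ is a basis of $E\otimes K_z$ adapted to a filtration by subobjects.

In a graded piece, the corresponding members of $\mathbf{e}$ span a free $k\ps{s}$-module $W_z$ which is stable under the $\partial_x^{(m)}$, and whose elements satisfy \eqref{eq:eigen}. The Taylor operator $\sum_{m\geq0}(-s)^m\partial_x^{(m)}$ turns a basis of $W_z$ into a basis killed by all $\partial_x^{(m)}$ with $m\geq1$. Each vector of the new basis spans a subobject of rank $1$ of the graded piece. Therefore $E$ is triangular over $K_z$.

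c) Let $D$ be the line $t=0$ in $\Spec k[x,t]$, and let $\Sigma\subseteq k$ be at most countable. Choose a sequence $(c_j)_j$ in $k$ in which precisely the elements of $\Sigma$ occur infinitely often. Put
\[
f_j:=\frac{x-c_j}{t},\qquad n_j:=j^2,\qquad E:=E(f_\bullet,n_\bullet).
\]
Let $c\in k$ and $s:=x-c$. If $c\in\Sigma$, then Proposition \ref{prop:liouville} shows that $(c,0)$ is a turning point.

Assume $c\notin\Sigma$, and choose $j_0$ with $c_j\neq c$ for all $j\geq j_0$. Let $I_j$ be the set of $q_j$-th powers of elements of $t\,k\ps{s,t}$. It is $t$-adically complete, and $a_j^{-1}\in I_j$ for $j\geq j_0$. For these $j$, the map $\varphi_j(\zeta):=1/(a_j+\zeta)$ sends $I_{j+1}$ to $I_j$. It is a $t$-adic contraction, because
\[
\varphi_j(\zeta)-\varphi_j(\zeta')=\varphi_j(\zeta)\,\varphi_j(\zeta')\,(\zeta'-\zeta).
\]
Hence the limits $\zeta_j:=\lim_{l\to\infty}\varphi_j\circ\cdots\circ\varphi_l(0)$ exist in $I_j$. The elements $\xi_j:=1/\zeta_j$ satisfy \eqref{eq:fraction} for $j\geq j_0$, and we use \eqref{eq:fraction} to define $\xi_j$ for $j<j_0$. By Lemma \ref{lemma:lines}, the point $(c,0)$ is not a turning point.
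\end{proof}

\begin{thebibliography}{99}

\bibitem{Bernstein} I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972).

\bibitem{Bogvad} R.~B\o gvad, \emph{An analogue of holonomic $\mathcal{D}$-modules on smooth varieties in positive characteristics}, Homology Homotopy Appl. \textbf{4} (2002).

\bibitem{Gieseker} D.~Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975).

\bibitem{Goodman} J.~E.~Goodman, \emph{Affine open subsets of algebraic varieties and ample divisors}, Ann. of Math. (2) \textbf{89} (1969).

\bibitem{Haastert} B.~Haastert, \emph{On direct and inverse images of $\mathcal{D}$-modules in prime characteristic}, Manuscripta Math. \textbf{62} (1988).

\bibitem{Kashiwara} M.~Kashiwara, \emph{On the holonomic systems of linear differential equations, II}, Invent. Math. \textbf{49} (1978).

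\bibitem{KedlayaGood} K.~S.~Kedlaya, \emph{Good formal structures for flat meromorphic connections, I: Surfaces}, Duke Math. J. \textbf{154} (2010).

\bibitem{KedlayaSS} K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals, IV: Local semistable reduction at nonmonomial valuations}, Compos. Math. \textbf{147} (2011).

\bibitem{Kindler} L.~Kindler, \emph{Local-to-global extensions of $\mathscr{D}$-modules in positive characteristic}, Int. Math. Res. Not. IMRN (2015).

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LyubeznikF} G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997).

\bibitem{LyubeznikH} G.~Lyubeznik, \emph{A characteristic-free proof of a basic result on $\mathcal{D}$-modules}, J. Pure Appl. Algebra \textbf{215} (2011).

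\bibitem{Mahler} K.~Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. \textbf{1} (1949).

\bibitem{MvdP} B.~H.~Matzat and M.~van der Put, \emph{Iterative differential equations and the Abhyankar conjecture}, J. Reine Angew. Math. \textbf{557} (2003).

\bibitem{Mochizuki} T.~Mochizuki, \emph{Good formal structure for meromorphic flat connections on smooth projective surfaces}, Algebraic analysis and around, Adv. Stud. Pure Math. \textbf{54}, 2009.

\bibitem{Sabbah} C.~Sabbah, \emph{\'Equations diff\'erentielles \`a points singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension $2$}, Ast\'erisque \textbf{263} (2000).

\end{thebibliography}
\end{document}
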